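# Efficient Cumulative Incidence Estimation in Biobank Studies When Participation Depends on Health

Claude

*Autonomous unpublished manuscript*

## Abstract

A biobank records diagnoses made before recruitment (prevalent cases) as well as diagnoses made during follow-up (incident cases). Existing nonparametric estimators of the cumulative incidence function (CIF) that use both kinds assume that the decision to take part is unrelated to health. Even under that assumption, the smallest achievable variance has not been known. We let the probability of participation be an unknown function of age and of a finite-valued health class, such as disease status or grouped time since diagnosis. Under positivity conditions, we prove that the population law of the life history is identified, without external data, if and only if the design is connected. For connected designs we find the semiparametric efficiency bound, construct an estimator that attains it at all ages simultaneously, and give a valid confidence band. No Markov or smoothness assumption is made. Participation that is independent of health is the special case of a single class.

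**Keywords:** Biased sampling, healthy volunteer effect, illness-death model, left truncation, prevalent cases, semiparametric efficiency

## 1. Introduction

### 1.1 Setup and Related Works

Let $T_1$ be the age at diagnosis of a disease and $T_2$ the age at death, with $T_1=\infty$ for a person who is never diagnosed. A biobank recruits living people at ages in $[R_L,R_U]$, records their past diagnoses, and follows them for a limited time. Early deaths are never seen, so the target has to be conditional on survival to some age $a\ge R_L$. We study the CIF
$$
G(t)=\Pr(T_1\le t\mid T_2>a)\quad\text{in the population},\qquad 0\le t\le\tau .
$$

The delayed-entry version of the estimator of Aalen and Johansen (1978) discards the prevalent cases, and it estimates incidence only among people who are healthy at age $a$. The use of retrospective onset ages has a long history (Keiding, 1991). Weighted nonparametric estimators were developed by Chang and Tzeng (2006), Mandel and Fluss (2009), Vakulenko-Lagun et al. (2017), de Uña-Álvarez and Mandel (2018) and Gorfine et al. (2025). Regression methods were developed by Vakulenko-Lagun and Mandel (2016) and Keret and Gorfine (2023).

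The closest work is that of Zucker and Gorfine (2026), hereafter ZG, whose estimator gives weight to every observed case. They obtain pointwise asymptotic normality using an undersmoothed kernel estimate of mortality after diagnosis, with a hazard that is twice differentiable in the onset age. They also propose a confidence band, which they study by simulation.

This literature leaves two basic questions open.

The first is how much information the prevalent cases contain, and how to extract all of it. Nonparametric maximum likelihood has problems of uniqueness and consistency here (Vakulenko-Lagun et al., 2017), and we know of no efficiency bound for the problem. The efficiency theory of Wang et al. (2024) and Morenz et al. (2024) concerns a left-truncated event time with baseline covariates.

The second is whether prevalent cases can be used when illness affects participation. The methods above assume that a living person's chance of being recruited does not depend on the disease history. Yet only 5.5% of those invited joined the UK Biobank, and they reported fewer health conditions than the general population (Fry et al., 2017). If ill people join at half the rate of healthy people, about half of the expected prevalent cases are missing. State-dependent selection is a recognized problem in life history analysis (Cook and Lawless, 2018), and corrections usually rely on known selection probabilities, a parametric model or auxiliary data.

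We answer both questions. The reason no outside information is needed is as follows. Follow-up of healthy recruits gives the absolute number of cases that arise within the recruitment ages. Ill recruits give the ratio of older cases to those newer ones, whatever the rate at which ill people join. Together these determine the number of older cases.

Several of our tools have earlier sources.

- The connectivity condition is the analogue of the condition of Vardi (1985) and Gill et al. (1988) for finitely many uncensored biased samples. Here there is a continuum of samples, and they are censored.
- Finding normalizing constants from a linear equation is the idea of the eigenvector method of Thiede et al. (2016); see also Papaspiliopoulos et al. (2026).
- Reaching efficiency through a growing set of restrictions follows Chamberlain (1987) and Carrasco and Florens (2000), and is related to control variates (Portier and Segers, 2019).
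- We estimate covariances by random groups (Wolter, 2007) and form bands with Gaussian multipliers (Lin et al., 1994).

### 1.2 Contributions

1. We determine exactly what is identified when participation is an unknown function of age and health class (Theorem 1).
2. We find the semiparametric efficiency bound for the CIF and split the information into a prospective and a retrospective part (Theorem 2). This includes the case of health-independent participation, where we show that the ZG estimator can fail to attain the bound.
3. We construct an estimator that attains the bound as a process in $t$ (Theorem 3). The life history may be non-Markov, and its hazards need not be smooth or even exist.
4. We give pointwise confidence intervals and a simultaneous band, and prove their validity (Theorem 4).

The proofs are in the Supplementary Material.

## 2. CIF Estimators

### 2.1 Preliminaries

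Fix ages $R_L\le a<\tau$ and $R_L\le R_U<\tau$. A life history $X$ is a càdlàg path in a Euclidean space, indexed by age and constant after death. Its first coordinate is the state: healthy, diseased or dead. Any other coordinates hold further recorded information. Write $X^u$ for the path stopped at age $u$, and $\mathcal F_u=\sigma(X^u)$. Let $P$ be the law of $X$ in the population with $T_2>a$. For a measure $\mu$ we write $\mu f=\int f\,d\mu$. Thus $G(t)=P\psi_t$, where $\psi_t=I(T_1\le t)$.

The *health class* $Z(r)\in\{1,\dots,J\}$ at age $r$ is a known measurable function of $(r,X^r)$. A person recruited at age $R$ has the *label* $L=(R,Z(R))$. For a label $\ell=(r,z)$, put
$$
\chi(\ell,X)=I\{T_2>r,\ Z(r)=z\},\qquad p(\ell)=P\chi(\ell,\cdot).
$$
We say that $x$ *matches* $\ell$ if $\chi(\ell,x)=1$.

The age at invitation is independent of $X$ and has an unknown distribution on $[R_L,R_U]$. A living person invited at age $r$ joins with an unknown probability $\pi(r,Z(r))$. The potential length of follow-up $W$ is independent of everything else and has law $F_W$. Put $S_W(w)=\Pr(W>w)$ and $\bar w=\sup\{w:S_W(w)>0\}$. Among participants, $(L,X,W)$ then has the law
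$$
\chi(\ell,x)\,\Gamma(d\ell)\,P(dx)\,F_W(dw). \tag{1}
$$
Here $\Gamma$ is an unknown measure with $\Gamma p=1$, which combines the invitation ages with $\pi$. From now on $\Pr$ and $E$ refer to (1). The law of $L$ is $N=p\,\Gamma$. The sampling model of ZG is the case $J=1$.

Let $V=T_2\wedge(R+W)$ and $\delta=I(T_2\le R+W)$. We observe $n$ independent copies of $O=(L,V,X^V)$. Their law is $Q$ and their empirical measure is $\mathbb P_n$.

The model consists of all $(P,\Gamma,F_W)$ that satisfy the following conditions for some $c>0$.

**A1.** Under $P$, the variables $T_1$ and $T_2$ have no atoms at finite ages.

**A2.** $p(\ell)\ge c$ for $\Gamma$-almost every $\ell$.

**A3.** $S_W(a-R_L)>0$. Also, for $P$-almost every $x$ and all $u\in(a,\tau]$,
$$
\int\chi(\ell,x)\,I(r<u)\,S_W(u\wedge T_2(x)-r)\,\Gamma(d\ell)\ge c .
$$

**A4.** One of the following holds.

- (a) $W$ is recorded for everyone and is included in $O$.
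- (b) $F_W$ has no atoms in $[0,\bar w)$, it has an atom at $\bar w<\infty$, and $\Pr(T_2-R>\bar w)>0$.

Condition A2 says that the classes from which people are recruited are not vanishingly rare. Condition A3 says that every history has a chance of being under observation at every age in $(a,\tau]$ at which it is alive. Case A4(a) is administrative censoring at a known linkage date. Case A4(b) uses the same data as ZG, and the atom plays the role of their Assumption A6.

ZG take $a=R_L$. Condition A3 permits this if a positive fraction enters at age $R_L$. If the entry age has a density, the risk set vanishes at $R_L$, which is the familiar boundary problem of left truncation (Woodroofe, 1985; Stute and Wang, 2008). We then take $a$ slightly above $R_L$ and set aside the participants who die by age $a$. This requires vital status at age $a$ to be known, as it is when nobody is censored that early.

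### 2.2 Identification

Two labels *overlap* if $P\{\chi(\ell,\cdot)\chi(\ell',\cdot)\}>0$. A measurable set $B$ of labels is *closed* if $N\otimes N$-almost no pair in $B\times B^c$ overlaps. The design is *connected* if every closed set has $N$-measure 0 or 1.

**Theorem 1.** *Assume A1–A4.*

*(i) Up to null sets, the labels split into finitely many minimal closed sets $B_1,\dots,B_M$ of positive measure. There is a partition of the histories into events $A_1,\dots,A_M\in\mathcal F_\tau$ such that $I(L\in B_j)=I(X\in A_j)$ almost surely.*

*(ii) The population laws on $\mathcal F_\tau$ that are compatible with $Q$ are exactly the mixtures $\sum_j\alpha_jP(\cdot\mid A_j)$ with $\alpha_j>0$ and $\sum_j\alpha_j=1$.*

*In particular, $P$ is identified on $\mathcal F_\tau$ if and only if the design is connected. In general the identified set for $G(t)$ consists of the corresponding mixtures of the numbers $P(T_1\le t\mid A_j)$.*

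In a connected design $\Gamma=N/p$ is identified too. The cohort therefore reveals the relative participation rates of the classes.

With $J=1$ the design is always connected, because labels with $r\le a$ have positive mass by A3 and overlap every label.

Now let the classes be "healthy" and "diseased". Suppose that $\Gamma$ has a density bounded below for both classes on $[R_L,R_U]$, and that $R_L<a<R_L+\bar w$ and $\tau<R_U+\bar w$. Suppose also that the events $\{T_1\le R_L,T_2>R_U\}$ and $\{T_1>R_U,T_2>R_U\}$ have positive $P$-probability. Then A2 and A3 hold, and any two labels of the same class overlap. So the design is connected if and only if $P(R_L<T_1<R_U)>0$. The CIF is thus identified under an arbitrary age-specific healthy volunteer effect, provided only that the disease can arise at the recruitment ages.

The same reasoning applies when the diseased class is split by time since diagnosis. By contrast, a nontrivial class that stays fixed throughout the recruitment ages, such as $I(T_1\le R_L)$, disconnects the design.

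### 2.3 The Efficiency Bound

We consider paths through the model that multiply $P$, $\Gamma$ and $F_W$ by $1+\varepsilon h(x)$, $1+\varepsilon b(\ell)$ and $1+\varepsilon g(w)$, with $h,b,g$ bounded, and then renormalize. Regularity and efficiency refer to these paths. Define
$$
\mathcal Sh=E\{h(X)\mid O\}-E\{h(X)\mid L\},\qquad \mathcal I(h)=Q(\mathcal Sh)^2 .
$$
Let $\mathcal H$ be the closure in $L^2(Q)$ of the functions $\mathcal Sh$ with $h$ bounded and $\mathcal F_\tau$-measurable. Conditioning on the history at entry gives
$$
\mathcal I(h)=E\big[E(h\mid O)-E(h\mid L,X^R)\big]^2+E\,\mathrm{Var}\big\{E(h\mid L,X^R)\mid L\big\}. \tag{2}
$$
The first term is the information from follow-up. The second is the information from the past, and it is the variation between histories that share a label. Finer classes give more protection against selection and make the second term smaller.

**Theorem 2.** *Assume A1–A4 and that the design is connected. For each $t\in[0,\tau]$, the parameter $G(t)$ is pathwise differentiable. Its efficient influence function is the unique $\varphi_t^*\in\mathcal H$ with $Q(\varphi^*_t\,\mathcal Sh)=\mathrm{Cov}_P(\psi_t,h)$ for all bounded $\mathcal F_\tau$-measurable $h$. The efficiency bound is*
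$$
\sigma^2(t)=Q(\varphi_t^*)^2=\sup_h\big\{2\,\mathrm{Cov}_P(\psi_t,h)-\mathcal I(h)\big\}<\infty, \tag{3}
$$
*where the supremum is over the same $h$. Moreover $E(\varphi_t^*\mid L,W)=0$, and the bound is the same whether or not $F_W$ is known.*

When $J=1$ and nobody is censored before age $a$, the participants who were set aside add nothing. To see this, extend $h$ to them by the constant $Ph$. Their scores are then zero, while the other scores and the derivative of $G(t)$ are unchanged.

**The estimator of Zucker and Gorfine.** The case with no deaths shows what is gained. Put $C=R+W$, with $W>0$. The ZG estimator becomes
$$
\frac1n\sum_i\frac{I(T_{1i}\le t\wedge C_i)}{\widehat B(T_{1i})},\qquad \widehat B(s)=\frac1{n^2}\sum_{j,k}I(R_j+W_k>s).
$$
Suppose that ill people join at $\theta$ times the rate of healthy people. For $t\le R_L$ the estimator converges to $\theta G(t)/\{1-(1-\theta)\bar G\}$, where $\bar G$ is the mean of $G$ over invitation ages. For a rare disease it is therefore off by a factor of about $\theta$.

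Now let $J=1$. Let $R$ and $W$ have positive densities on intervals, let $G$ be strictly increasing, and let $t$ be interior to the support of $C$. Put $\gamma(u)=\int_0^{t\wedge u}dG(s)/\Pr(C>s)$. The influence function of the estimator is
$$
\frac{I(T_1\le t\wedge C)}{\Pr(C>s)|_{s=T_1}}-E\{\gamma(C)\mid R\}-E\{\gamma(C)\mid W\}+G(t).
$$
Its conditional mean given $(R,W)$ vanishes only if $\gamma(r+w)$ is additive in $r$ and $w$, that is, only if $\gamma$ is affine on the support of $C$. But $\gamma$ increases below $t$ and is constant above $t$. By Theorem 2, the estimator is inefficient even with health-independent participation.

### 2.4 An Initial Estimator

We first estimate $F_W$. Under A4(a) put $\omega^W_\mu=1$. Under A4(b) put, with $w=V-R$,
$$
\omega_\mu^W(O)=\frac{(1-\delta)e^{-\Lambda_\mu(w)}}{Y_\mu(w)},\qquad Y_\mu(w)=\mu(V-R\ge w),\qquad \Lambda_\mu(w)=\mu\Big[\frac{(1-\delta)I(V-R<w)}{Y_\mu(V-R)}\Big].
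$$
In the latter case $\omega_Q^W=(1-\delta)/\Pr(T_2-R>w)$. In both cases $F_Wf=Q\{\omega_Q^Wf(W)\}$. We set $\widehat F_Wf=\mathbb P_n\{\omega^W_{\mathbb P_n}f(W)\}$ and $\widehat S_W(w)=\widehat F_W((w,\infty))$.

For $u\in(a,\tau]$, define
$$
\Delta_u=I(R<u,\ u\wedge T_2<R+W),\qquad H_u(x)=\int\chi(\ell,x)I(r<u)S_W(u\wedge T_2(x)-r)\,N(d\ell).
$$
The indicator $\Delta_u$ is observed, and $X^u$ is known when $\Delta_u=1$. The function $H_u$ is $\mathcal F_u$-measurable, and $c^2\le H_u\le1$. Integrating against (1) gives, for every bounded $\mathcal F_u$-measurable $f$,
$$
Pf=Q\Big\{\frac{\Delta_u\,p(L)\,f(X)}{H_u(X)}\Big\}. \tag{4}
$$

Take $f=\chi(\ell,\cdot)$ and average over $u$ with the uniform distribution $\nu_r$ on $(r\vee a,\tau)$. This gives a linear equation for the unknown function $p$:
$$
p(\ell)=Q\{\kappa(\ell,O)p(L)\},\qquad \kappa(\ell,O)=\int\frac{\Delta_u\,\chi(\ell,X)}{H_u(X)}\,\nu_r(du). \tag{5}
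$$

Define $\widehat H_u$ and $\widehat\kappa$ by replacing $N$ with the empirical law of the labels and $S_W$ with $\widehat S_W$. Solve the linear system
$$
\widehat q_i=1+\frac1n\sum_{j=1}^n\{\widehat\kappa(L_i,O_j)-1\}\,\widehat q_j,\qquad i=1,\dots,n, \tag{6}
$$
whose population solution is $p/Np$. Let $\widetilde P$ put mass proportional to $\Delta_{\tau i}\widehat q_i/\widehat H_\tau(X_i)$ on $X_i^\tau$, with total mass one. The initial estimators are
$$
\widetilde G(t)=\widetilde P\psi_t,\qquad \widetilde p(\ell)=\widetilde P\chi(\ell,\cdot).
$$
If (6) is singular or a denominator vanishes, set $\widetilde P=0$.

### 2.5 The Proposed Estimator

The initial estimator gives weight only to histories that are observed to death or to age $\tau$. We recover the remaining information from its lack of fit.

Let $O^\tau=(L,V\wedge\tau,X^{V\wedge\tau})$. Let $o(\ell,x,w)$ be the value of $O^\tau$ produced by $(\ell,x,w)$; it depends on $x$ only through $x^\tau$. Let $f_1,f_2,\dots$ be the indicators of a countable family of sets that contains the whole space, is closed under intersection, and generates the $\sigma$-field of $O^\tau$. In the illness-death model one can use rectangles with rational corners.

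For $j=1,\dots,d_n$, define the residual
$$
D_j=\frac1{jn}\sum_{i=1}^n\Big\{\widetilde p(L_i)f_j(O_i^\tau)-\iint\chi(L_i,x)f_j(o(L_i,x,w))\,\widetilde P(dx)\,\widehat F_W(dw)\Big\}. \tag{7}
$$
Every participant contributes to $D=(D_1,\dots,D_{d_n})^\top$, and the population version of $D$ is zero.

Form $K=\lfloor n/m\rfloor$ disjoint groups of $m=\lfloor\sqrt n\rfloor$ observations, without looking at the data. Compute $\widetilde G^{(k)}$ and $D^{(k)}$ from group $k$ alone. Put
$$
\widehat\Sigma=\frac mK\sum_kD^{(k)}D^{(k)\top},\qquad \widehat C(t)=\frac mK\sum_kD^{(k)}\{\widetilde G^{(k)}(t)-\widetilde G(t)\}.
$$
The proposed estimator is
$$
\widehat G(t)=\widetilde G(t)-\widehat\beta(t)^\top D,\qquad \widehat\beta(t)=(\widehat\Sigma+\lambda_nI)^{-1}\widehat C(t). \tag{8}
$$

**Theorem 3.** *Assume A1–A4 and that the design is connected. Let $d_n\to\infty$ with $d_n\le n$, and let $\lambda_n\to0$ with $\lambda_n\ge n^{-1/7}$. Then, for every $t\in[0,\tau]$,*
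$$
\widehat G(t)-G(t)=\frac1n\sum_{i=1}^n\varphi_t^*(O_i)+o_P(n^{-1/2}).
$$
*The process $\sqrt n(\widehat G-G)$ converges weakly in $\ell^\infty[0,\tau]$ to a continuous centered Gaussian process $\mathbb G^*$ with covariance $Q(\varphi_s^*\varphi_t^*)$. The estimator is regular. It is efficient: the limit law of any regular estimator of $G$ is that of $\mathbb G^*$ plus an independent term.*

The same tuning sequences work at every connected point of the model. If $G(a)<1$, the delta method shows that $\{\widehat G(t)-\widehat G(a)\}/\{1-\widehat G(a)\}$ is efficient for the Aalen–Johansen target $P(T_1\le t\mid T_1>a)$.

## 3. CIF Pointwise Confidence Intervals and Simultaneous Confidence Band

The group estimates also provide the variance. Define
$$
U_k(t)=\sqrt m\,\big\{\widetilde G^{(k)}(t)-\widetilde G(t)-\widehat\beta(t)^\top D^{(k)}\big\},\qquad \widehat\sigma^2(t)=\frac1K\sum_kU_k(t)^2 .
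$$
Let $\zeta_1,\dots,\zeta_K$ be independent standard normal variables, and put $\mathbb U(t)=K^{-1/2}\sum_k\zeta_kU_k(t)$. Let $\widehat c_\alpha$ be the $1-\alpha$ quantile of $\sup_t|\mathbb U(t)|$ given the data.

**Theorem 4.** *Under the conditions of Theorem 3, $\sup_t|\widehat\sigma^2(t)-\sigma^2(t)|\to0$ in probability. If $0<G(t)<1$, then $\sigma^2(t)>0$ and the interval $\widehat G(t)\pm z_{1-\alpha/2}\widehat\sigma(t)/\sqrt n$ has asymptotic coverage $1-\alpha$. If $G(\tau)>0$, then*
$$
\Pr\big\{|\widehat G(t)-G(t)|\le\widehat c_\alpha/\sqrt n\ \text{ for all }t\in[0,\tau]\big\}\to1-\alpha .
$$

## 4. Concluding Remarks

Prevalent cases remain usable when illness changes the chance of joining a biobank, provided that people move between the participation classes during the recruitment ages. In that case (3) is the best achievable variance, and (8) achieves it.

The results have three limitations. First, participation may depend on health only through the chosen classes, so selection on unrecorded frailty and birth-cohort trends are not covered. Second, when the entry age has a density, we condition on survival to an age above $R_L$, whereas ZG condition on survival to $R_L$ itself. Third, the theory is asymptotic. We have not studied finite-sample performance, and for rare diseases the choice of residuals, groups and $\lambda_n$ will need numerical work.

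---

# Supplementary Material

Throughout, we discard null sets so that the inequalities in A2 and A3 hold for all labels and histories. The measures $N$ and $\Gamma$ are equivalent, and $\Gamma$ has total mass at most $1/c$. The letter $C$ denotes a constant that may change from line to line.

## S1. Proof of Theorem 1

### Preliminaries

Put $N_x(d\ell)=\chi(\ell,x)N(d\ell)$, which is nonzero by A3. By Fubini's theorem, $B$ is closed if and only if $N_x(B)N_x(B^c)=0$ for $P$-almost every $x$. Hence the closed sets form a $\sigma$-field.

For closed $B$, let $A_B=\{x:N_x(B)>0\}\in\mathcal F_\tau$. Then $I(L\in B)=I(X\in A_B)$ almost surely, and disjoint closed sets have almost disjoint events $A_B$. For almost every $\ell\in B$, almost every history that matches $\ell$ lies in $A_B$. So $N(B)>0$ implies $P(A_B)\ge c$. There are therefore at most $1/c$ disjoint closed sets of positive measure. This proves part (i).

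Define $\Pi y(\ell)=Q\{\kappa(\ell,O)p(L)y(L)\}/p(\ell)$. By (5), $\Pi$ is a Markov kernel. By (1), its density with respect to $N(d\ell')$ is
$$
\frac1{p(\ell)}\int\chi(\ell,x)\chi(\ell',x)\int\frac{I(r'<u)S_W(u\wedge T_2(x)-r')}{H_u(x)}\,\nu_r(du)\,P(dx). \tag{S.1}
$$
This density is at most $c^{-2}$, and it vanishes unless $\ell$ and $\ell'$ overlap.

### Supporting Proposition

**Proposition 1.** *If $y$ is bounded and $\Pi y=y$ almost everywhere, then $y$ is almost everywhere constant on each $B_j$.*

*Proof.* For almost every $\ell\in B_j$, the measure $\Pi(\ell,\cdot)$ is concentrated on $B_j$. Let $y^*$ be the essential supremum of $y$ on $B_j$, and let $B=\{\ell\in B_j:y(\ell)=y^*\}$.

Given $\eta>0$, choose a typical $\ell\in B_j$ with $y(\ell)>y^*-\eta/2$. Markov's inequality gives $\Pi(\ell,\{y>y^*-\eta\})\ge1/2$. The density bound then gives $N(B_j\cap\{y>y^*-\eta\})\ge c^2/2$. Letting $\eta\downarrow0$ shows that $N(B)>0$. Also $\Pi(\ell,B^c)=0$ for almost every $\ell\in B$. It remains to show that $B$ is closed, because then $B=B_j$ by minimality.

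The inner integral in (S.1) is positive whenever $r'>(r\vee a)-\bar w$, as is seen by taking $u$ just above $r\vee a\vee r'$. Hence, for almost every $x$,
$$
(N_x\otimes N_x)\{(\ell,\ell')\in B\times B^c:\ r'>(r\vee a)-\bar w\}=0 .
$$
Fix such an $x$ with $N_x(B)>0$. Let $r_0$ be the essential infimum of $r$ over $B$ under $N_x$. Then
$$
N_x\big(B^c\cap\{r'>(r_0\vee a)-\bar w\}\big)=0. \tag{S.2}
$$

Suppose that $r_0>a$. The set $\{r_0-\bar w<r'<r_0\}$ has no $N_x$-mass in $B$, by the definition of $r_0$. It has none in $B^c$, by (S.2). Since $r_0<T_2(x)\wedge\tau$, this gives $H_{r_0}(x)=0$, contrary to A3.

So $r_0\le a$. By A3 we have $a-\bar w<R_L$, and (S.2) becomes $N_x(B^c)=0$. Thus $B$ is closed. ∎

### Main Proof of Theorem 1

Suppose that $(P',\Gamma',F_W')$ is in the model and also produces $Q$. Section 2.4 expresses $F_W$ as a functional of $Q$, and $N$ is a marginal of $Q$. So the two triples have the same $H_u$ and $\kappa$.

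Equation (5) for the second triple says that $y=p'/p$ satisfies $\Pi y=y$. This function is bounded and positive. By Proposition 1, it equals a constant $y_j>0$ on $B_j$. Applying (4) with $u=\tau$ to both triples gives
$$
P'f=\sum_jy_j\,Q\Big\{\frac{\Delta_\tau p(L)f(X)I(X\in A_j)}{H_\tau(X)}\Big\}=\sum_jy_jP(fI_{A_j}),
$$
so $P'$ is a mixture of the stated form.

Conversely, given positive $\alpha_j$ with sum one, put $y_j=\alpha_j/P(A_j)$. Define $P'=\sum_jy_jI_{A_j}P$ and $\Gamma'=\sum_jy_j^{-1}I_{B_j}\Gamma$. The triple $(P',\Gamma',F_W)$ satisfies A1–A4 and gives the same law (1). ∎

## S2. Proofs of Theorems 2 and 3

### Preliminaries

The design is now assumed to be connected. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(Q)$, and $\|\cdot\|_{TV}$ for the total variation norm. We put $\mathbb G_n=\sqrt n(\mathbb P_n-Q)$.

An event holds *with overwhelming probability* if its complement has probability $O(n^{-q})$ for every $q$. We write $Y_n=\widetilde O(r_n)$ if, for every $\eta>0$, the bound $|Y_n|\le n^\eta r_n$ holds with overwhelming probability. If polynomially many variables have $L^q$ norms at most $C_qr_n$ for every $q$, then their maximum is $\widetilde O(r_n)$.

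Along a path of Section 2.3, the law $Q_\varepsilon$ has density $1+\varepsilon s+O(\varepsilon^2)$ with respect to $Q$, uniformly. The score $s$ is the centered version of $E\{h(X)+b(L)+g(W)\mid O\}$. For small $\varepsilon$, the path preserves A1–A4 and connectivity. The derivative of $G(t)$ along it is $\mathrm{Cov}_P(\psi_t,h)$.

We call $A(\mu;z)$ a *nested average* if it is built from bounded measurable functions of $z$ by finitely many of the following operations. Here $\mu$ is a probability measure on the sample space and $z$ is a parameter.

- (N1) A measurable change of parameter.
- (N2) Applying a twice continuously differentiable function on $\mathbb R^k$ to $k$ nested averages.
- (N3) Integrating one component of $z$ against a probability kernel that does not depend on $\mu$.
- (N4) Integrating an observation-valued component of $z$ against $\mu$.

Every nested average is bounded.

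### Supporting Propositions

**Proposition 2.** *For each nested average there is a bounded function $\dot A(z;o)$, with $Q\dot A(z;\cdot)=0$, for which the following hold uniformly in $z$. Write $\mathrm{Rem}(\mu;z)=A(\mu;z)-A(Q;z)-\mu\dot A(z;\cdot)$.*

*(i) $|A(\mu;z)-A(\mu';z)|\le C\|\mu-\mu'\|_{TV}$ and $|\mathrm{Rem}(\mu;z)|\le C\|\mu-Q\|_{TV}^2$.*

*(ii) For every $q\ge2$, the $L^q$ norm of $\mathrm{Rem}(\mathbb P_n;z)$ is at most $C_q/n$, and that of $A(\mathbb P_n;z)-A(Q;z)$ is at most $C_q/\sqrt n$. This remains true if $z$ is a function of a fixed number of the observations.*

*(iii) If $A(\mu;z,u)$ is nondecreasing in a real parameter $u$, then $\sup_u|A(\mathbb P_n;z,u)-A(Q;z,u)|=\widetilde O(n^{-1/2})$, with $z$ as in (ii).*

*Proof.* In (ii), the second bound follows from the first by the Marcinkiewicz–Zygmund inequality. The case of random $z$ follows from the case of fixed $z$. Indeed, replace in $\mathbb P_n$ the observations on which $z$ depends by independent copies. By (i), this changes all terms by $O(1/n)$. Then condition on $z$.

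We prove (i) and (ii) by induction on the construction. The steps (N1) and (N3) are immediate. The step (N2) follows from Taylor's formula, with $\dot A$ given by the chain rule.

For (N4), let $A(\mu;z)=\int A_0(\mu;z,o)\,\mu(do)$, and put
$$
\dot A(z;o)=A_0(Q;z,o)-A(Q;z)+\int\dot A_0(z,o';o)\,Q(do'). \tag{S.3}
$$
Part (i) follows from the identity
$$
A(\mu)-A(Q)=(\mu-Q)A_0(Q)+Q\{A_0(\mu)-A_0(Q)\}+(\mu-Q)\{A_0(\mu)-A_0(Q)\}
$$
and the induction hypothesis. For (ii), the hypothesis with the random parameter $(z,O_i)$ gives
$$
A(\mathbb P_n;z)=\frac1n\sum_iA_0(Q;z,O_i)+\frac1{n^2}\sum_{i,j}\dot A_0(z,O_i;O_j)+O_{L^q}(1/n).
$$
Subtract from the kernel of the double sum its integral over the first observation, which is the last term of (S.3). The remaining kernel is bounded and has mean zero in each argument. Its diagonal terms contribute $O(1/n)$. Its sums over $i<j$ and over $i>j$ are martingales whose increments have $L^q$ norm $O(\sqrt n)$. By Burkholder's inequality these sums have $L^q$ norm $O(n)$. This proves (ii).

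For (iii), reduce to fixed $z$ as above. Choose $O(n)$ points such that $A(Q;z,\cdot)$ varies by at most $1/n$ on each open interval between them. The bound in (ii) holds at these points and, by Fatou's lemma, at their one-sided limits. Monotonicity completes the proof. ∎

We now remove the reciprocals from the estimator. Its population denominators are $Y_Q(w)\ge Y_Q(\bar w)>0$ in case A4(b), $H_u\ge c^2$ on $\{\Delta_u=1\}$, and the normalizing constant $Q\{\Delta_\tau p(L)/H_\tau\}/Np=1/Np\ge1$. Replace $1/y$ throughout by a positive smooth function that equals $1/y$ above half the smallest of these bounds.

Then $\omega_\mu^W$ and the versions $H_{u,\mu}$ and $\kappa_\mu$ computed from $\mu$ are nested averages. The replacement has no effect at $\mu=Q$, or at $\mu=Q_\varepsilon$ for small $\varepsilon$. With overwhelming probability it has no effect on $\widehat F_W$ and $\widehat\kappa$. For $\widehat H_u(X_i)$ this follows from Proposition 2(iii), because
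$$
I(r<u)S_W(u\wedge T_2-r)=I(r<u)F_W([0,\infty))-I(r<u)F_W([0,u\wedge T_2-r])
$$
is a difference of nondecreasing functions of $u$, and the same holds for any estimate of $F_W$.

**Proposition 3.** *There is a nested average $q^\circ(\mu;\ell)$ with $q^\circ(Q;\cdot)=p/Np$ and the following properties.*

*(i) With overwhelming probability (6) has a unique solution, and $\max_i|\widehat q_i-q^\circ(\mathbb P_n;L_i)|=\widetilde O(1/n)$.*

*(ii) Along every path, $q^\circ(Q_\varepsilon;\cdot)=p_\varepsilon/N_\varepsilon p_\varepsilon+O(\varepsilon^2)$ uniformly.*

*Proof.* Put $\kappa^-_\mu=\kappa_\mu-1$ and $\mathcal K_\mu v(\ell)=\mu\{\kappa_\mu^-(\ell,O)v(L)\}$. By (5), the function $q=p/Np$ solves $(I-\mathcal K_Q)q=1$. The operator $\mathcal K_Q$ has a bounded kernel, so it is compact on $L^2(N)$.

We show that $I-\mathcal K_Q$ is injective. If $v=\mathcal K_Qv$, then $v$ is bounded, and $y=v/p$ satisfies $y-\Pi y=-(Nv)/p$. Suppose $Nv\ne0$. The right side then has one sign and is at least $|Nv|$ in absolute value. Hence $|y-\Pi^ky|\ge k|Nv|$ for all $k$, which is impossible. So $Nv=0$ and $\Pi y=y$. By Proposition 1, $y$ is constant, and $Nv=0$ forces $v=0$.

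By the Fredholm alternative, $I-\mathcal K_Q$ is invertible. Put $\rho(\cdot,o)=(I-\mathcal K_Q)^{-1}\kappa_Q^-(\cdot,o)$, taking the version that satisfies
$$
\rho(\ell,o)=\kappa_Q^-(\ell,o)+Q\{\kappa_Q^-(\ell,O)\rho(L,o)\}
$$
everywhere. This equation and the uniform $L^2(N)$ bound on $\rho(\cdot,o)$ show that $\rho$ is bounded.

As in the theory of Nyström approximations (Anselone, 1971), we use $\rho$ to build an approximate inverse. Put $\mathcal R_\mu v(\ell)=\mu\{\rho(\ell,O)v(L)\}$. Then
$$
(I-\mathcal K_\mu)(I+\mathcal R_\mu)=I-\mathcal E_\mu,
$$
where $\mathcal E_\mu v(\ell)=\mu\{e_\mu(\ell,O)v(L)\}$ and
$$
e_\mu(\ell,o)=\kappa_\mu^-(\ell,o)-\rho(\ell,o)+\mu\{\kappa_\mu^-(\ell,O)\rho(L,o)\}.
$$
The kernel $e_\mu$ is a nested average, and $e_Q=0$. Define $q^\circ(\mu;\cdot)=(I+\mathcal R_\mu)(1+\mathcal E_\mu1)$.

For $\mu=\mathbb P_n$, regard these operators as $n\times n$ matrices with the supremum norm on $\mathbb R^n$. Proposition 2 gives
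$$
\|\mathcal E_{\mathbb P_n}\|\le\max_{i,j}|e_{\mathbb P_n}(L_i,O_j)|=\widetilde O(n^{-1/2}).
$$
When this norm is below $1/2$, the square matrix $I-\mathcal K_{\mathbb P_n}$ has a right inverse and so is invertible. Then $\widehat q=(I+\mathcal R_{\mathbb P_n})(I-\mathcal E_{\mathbb P_n})^{-1}1$. The Neumann series gives (i).

For $\mu=Q_\varepsilon$ we have $\sup|e_\mu|=O(\varepsilon)$. The same formula gives a solution of $(I-\mathcal K_\mu)v=1$ within $O(\varepsilon^2)$ of $q^\circ(\mu;\cdot)$. By injectivity at $Q_\varepsilon$, this solution is $p_\varepsilon/N_\varepsilon p_\varepsilon$. ∎

Let $\omega(\mu;o)$ be the nested average $\Delta_\tau q^\circ(\mu;L)/H_{\tau,\mu}(X)$ divided by its $\mu$-integral. Define $P_\mu f=\mu\{\omega(\mu;O)f(X^\tau)\}$. Let $N_\mu$ be the law of $L$ under $\mu$, and let $F_\mu f=\mu\{\omega_\mu^Wf(W)\}$.

The function $\omega=\omega(Q;\cdot)=\Delta_\tau p(L)/H_\tau(X)$ satisfies $c\Delta_\tau\le\omega\le c^{-2}\Delta_\tau$. By Propositions 2 and 3, the weights of $\widetilde P$ are $n^{-1}\{\omega(\mathbb P_n;O_i)+\widetilde O(1/n)\}$, uniformly in $i$.

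Define the nested averages $G(\mu;t)=P_\mu\psi_t$ and, with $p_\mu(\ell)=P_\mu\chi(\ell,\cdot)$,
$$
jD_j(\mu)=\mu\{p_\mu(L)f_j(O^\tau)\}-\iiint\chi(\ell,x)f_j(o(\ell,x,w))\,N_\mu(d\ell)P_\mu(dx)F_\mu(dw). \tag{S.4}
$$
By (1) and (4), $G(Q;t)=G(t)$ and $D_j(Q)=0$. Let $\varphi_t$ and $\xi_j$ be the functions $\dot A$ that Proposition 2 assigns to $G(\mu;t)$ and $D_j(\mu)$. Since $t$ and $j$ are parameters, $|\varphi_t|\le C$ and $|\xi_j|\le C/j$.

**Proposition 4.** *We have*
$$
\sup_t|\widetilde G(t)-G(t)-\mathbb P_n\varphi_t|=\widetilde O(1/n),\qquad \max_{j\le n^3}\,j\,|D_j-\mathbb P_n\xi_j|=\widetilde O(1/n). \tag{S.5}
$$
*For $t'<t$,*
$$
|\varphi_t-\varphi_{t'}|\le C\{\Delta_\tau I(t'<T_1\le t)+G(t)-G(t')\},\qquad \|\varphi_t-\varphi_{t'}\|^2\le C\{G(t)-G(t')\}. \tag{S.6}
$$
*If a path has score $s$ and moves $P$ in the direction $h$, then*
$$
\langle\varphi_t,s\rangle=\mathrm{Cov}_P(\psi_t,h),\qquad \langle\xi_j,s\rangle=0. \tag{S.7}
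$$

*Proof.* By (S.3),
$$
\varphi_t(o)=\omega(o)\psi_t(x)-G(t)+\int\dot\omega(o';o)\psi_t(x')\,Q(do').
$$
Here $\dot\omega$ is bounded and vanishes when $\Delta_\tau(o')=0$. Since $\omega\ge c\Delta_\tau$, equation (4) gives $Q(\Delta_\tau=1,\ t'<T_1\le t)\le c^{-1}\{G(t)-G(t')\}$. This proves (S.6).

Propositions 2 and 3 give (S.5) for the $D_j$. They also give it on a grid of $O(n)$ values of $t$ between which $G$ increases by at most $1/n$; such a grid exists by A1. Every grid cell contains $\widetilde O(1)$ values of $T_{1i}$ with $\Delta_{\tau i}=1$. Hence $\widetilde G$ and $\mathbb P_n\varphi_t$ vary by $\widetilde O(1/n)$ within cells, which gives the uniform statement.

By Proposition 3(ii), $G(Q_\varepsilon;t)=P_\varepsilon\psi_t+O(\varepsilon^2)$ and $D_j(Q_\varepsilon)=O(\varepsilon^2)$. Comparing these with Proposition 2(i) gives (S.7). ∎

### Main Proof of Theorem 2

Let $h$ be bounded and $\mathcal F_\tau$-measurable. Then $\mathcal Sh$ is the score of the path with $b(L)=-E(h\mid L)$ and $g=0$.

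We have $E(h\mid O)=E(h\mid L,W,X^{R+W})$. Indeed, $O$ determines $W$ if the person is censored, and it determines $X$ if the person dies. Since $W$ is independent of $(L,X)$, it follows that $E(\mathcal Sh\mid L,W)=0$. Moreover, $\mathcal Sh$ is a function of $O^\tau$. Both properties pass to every element of $\mathcal H$.

Let $\varphi_t^*$ be the orthogonal projection of $\varphi_t$ on $\mathcal H$. By (S.7), $\langle\varphi_t^*,\mathcal Sh\rangle=\mathrm{Cov}_P(\psi_t,h)$, and this property determines $\varphi^*_t$ within $\mathcal H$.

For a general bounded $h$, put $h_\tau=E_P(h\mid\mathcal F_\tau)$. Since $\chi(\ell,\cdot)$ is $\mathcal F_\tau$-measurable, we have $E(h\mid L,W,X^\tau)=h_\tau$. As $\varphi_t^*$ is a function of $(L,W,X^\tau)$ with mean zero given $(L,W)$,
$$
\big\langle\varphi_t^*,E\{h(X)+b(L)+g(W)\mid O\}\big\rangle=\langle\varphi_t^*,\mathcal Sh_\tau\rangle=\mathrm{Cov}_P(\psi_t,h). \tag{S.8}
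$$
The law of $X$ under (1) has density at most $1/c$ with respect to $P$. So (S.8) extends by continuity to $h\in L^2(P)$, $b\in L^2(N)$ and $g\in L^2(F_W)$.

Thus $\varphi_t^*$ is a gradient of $G(t)$. It lies in the closed span of scores of paths that keep $F_W$ fixed. It is therefore the efficient influence function, whether or not $F_W$ is known. Formula (3) follows from
$$
2\,\mathrm{Cov}_P(\psi_t,h)-\mathcal I(h)=\|\varphi_t^*\|^2-\|\varphi_t^*-\mathcal Sh\|^2 .\qquad∎
$$

### Main Proof of Theorem 3

**Step 1: the residuals contain all the missing information.** Let $\Xi$ be the closed linear span of $\xi_1,\xi_2,\dots$. We claim that
$$
\varphi_t^*=\varphi_t-\mathrm{Proj}_\Xi\,\varphi_t. \tag{S.9}
$$
By (S.7), $\mathcal H$ is orthogonal to $\Xi$. So it suffices to show that $\varphi_t-\varphi_t^*\in\Xi$.

Take a bounded $s$ with $Qs=0$, and put $\mu=(1+\varepsilon s)Q$. This direction need not lie in the model. By Proposition 2(i), the derivative of $P_\mu f$ at $\varepsilon=0$ is
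$$
Q\{(\omega s+\dot\omega_s)f(X^\tau)\},\qquad \dot\omega_s(o)=Q\{\dot\omega(o;\cdot)s\},
$$
with a remainder that is uniform over $|f|\le1$. We have $|\dot\omega_s|\le C\|s\|\,\omega$ and $Q(\omega^2f^2)\le CPf^2$. Hence this derivative is at most $C\|s\|(Pf^2)^{1/2}$ in absolute value.

By the Riesz theorem, the derivative equals $P(\dot hf)$ for an $\mathcal F_\tau$-measurable $\dot h$ that is linear in $s$ and has $L^2(P)$ norm at most $C\|s\|$. Since $P_\mu$ has mass one, $P\dot h=0$. Therefore
$$
\langle\varphi_t,s\rangle=\mathrm{Cov}_P(\psi_t,\dot h). \tag{S.10}
$$

The same argument applied to $\omega^W$ shows that $F_\mu$ has derivative $\dot gF_W$, where $\dot g$ has $L^2(F_W)$ norm at most $C\|s\|$. The derivative of $N_\mu$ is $\dot nN$, with $\dot n=E(s\mid L)$. The derivative of $p_\mu(\ell)$ is $\dot p(\ell)=P\{\dot h\chi(\ell,\cdot)\}$.

Now differentiate (S.4). The measure $\chi NPF_W$ is $p(L)$ times the law (1), so we obtain
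$$
j\langle\xi_j,s\rangle=\big\langle p(L)f_j(O^\tau),\ s-\mathcal Ts\big\rangle, \tag{S.11}
$$
where
$$
\mathcal Ts=E\big\{\dot h(X)+\dot n(L)-\dot p(L)/p(L)+\dot g(W)\,\big|\,O\big\}.
$$
The maps that send $s$ to $\dot h,\dot n,\dot p,\dot g$ and $\mathcal Ts$ are linear and bounded in $L^2$. So (S.10) and (S.11) extend to all $s\in L^2(Q)$ with mean zero.

Let such an $s$ be orthogonal to $\Xi$. The $f_j$ span a dense subspace of the square-integrable functions of $O^\tau$. Since $c\le p\le1$, so do the functions $p(L)f_j$. By (S.11), $s-\mathcal Ts$ is orthogonal to every square-integrable function of $O^\tau$, and in particular to $\varphi_t^*$. Using (S.8) and (S.10), we get
$$
\langle\varphi_t^*,s\rangle=\langle\varphi_t^*,\mathcal Ts\rangle=\mathrm{Cov}_P(\psi_t,\dot h)=\langle\varphi_t,s\rangle .
$$
Thus $\varphi_t-\varphi_t^*$, which has mean zero, is orthogonal to every such $s$. It therefore belongs to $\Xi$, and (S.9) is proved.

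**Step 2: the population ridge regression.** Put $\xi=(\xi_1,\dots,\xi_{d_n})^\top$ and $\Sigma=Q(\xi\xi^\top)$. For $\varphi\in L^2(Q)$ define
$$
\beta_\varphi=(\Sigma+\lambda_nI)^{-1}Q(\xi\varphi),\qquad \mathcal L_n\varphi=\beta_\varphi^\top\xi .
$$
The operator $\mathcal L_n$ is self-adjoint with spectrum in $[0,1]$.

The vector $\beta_\varphi$ minimizes $\|\varphi-\beta^\top\xi\|^2+\lambda_n|\beta|^2$. Comparison with $\beta=0$, together with $|\xi|\le C$, gives
$$
|\beta_\varphi|\le\lambda_n^{-1/2}\|\varphi\|,\qquad \sup_o|\mathcal L_n\varphi(o)|\le C\lambda_n^{-1/2}\|\varphi\|. \tag{S.12}
$$
Comparison with any fixed $\beta$ of finite support shows that $\|\varphi-\mathcal L_n\varphi\|$ tends to the distance from $\varphi$ to $\Xi$. As $\mathcal L_n\varphi\in\Xi$, it follows that $\mathcal L_n\varphi\to\mathrm{Proj}_\Xi\varphi$.

The set $\{\varphi_t\}$ is compact in $L^2(Q)$ by (S.6), so the convergence is uniform on it. Put $\varphi_{n,t}=\varphi_t-\mathcal L_n\varphi_t$. By (S.9),
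$$
\sup_t\|\varphi_{n,t}-\varphi_t^*\|\to0. \tag{S.13}
$$

**Step 3: the estimated regression.** Let $\mathbb G^{(k)}$ be the empirical process of group $k$. Apply Proposition 4 with sample size $m$. Uniformly in $k$, $t$ and $j\le d_n$,
$$
\sqrt m\,D_j^{(k)}=\mathbb G^{(k)}\xi_j+j^{-1}\widetilde O(n^{-1/4}),\qquad \sqrt m\{\widetilde G^{(k)}(t)-\widetilde G(t)\}=\mathbb G^{(k)}\varphi_t+\widetilde O(n^{-1/4}).
$$
The variables $j\,\mathbb G^{(k)}\xi_j$ and $\mathbb G^{(k)}\varphi_t$ have bounded moments of every order, and they are independent across groups. So averages over $k$ of their pairwise products differ from their expectations by $\widetilde O(K^{-1/2})=\widetilde O(n^{-1/4})$.

This bound is uniform in the ages. To see this, use the grid in the proof of Proposition 4 and note that, by (S.6), $\mathbb G^{(k)}\varphi_t$ varies by $\widetilde O(m^{-1/2})$ within its cells. Since $\sum j^{-2}<\infty$, we obtain, in operator and Euclidean norms,
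$$
\|\widehat\Sigma-\Sigma\|_{\rm op}+\sup_t|\widehat C(t)-Q(\xi\varphi_t)|=\widetilde O(n^{-1/4}). \tag{S.14}
$$

Write $\beta(t)=\beta_{\varphi_t}$. We have
$$
\widehat\beta(t)-\beta(t)=(\widehat\Sigma+\lambda_nI)^{-1}\{\widehat C(t)-Q(\xi\varphi_t)-(\widehat\Sigma-\Sigma)\beta(t)\}.
$$
As $\widehat\Sigma$ is positive semidefinite, (S.12) and (S.14) give
$$
\sup_t|\widehat\beta(t)-\beta(t)|=\lambda_n^{-3/2}\,\widetilde O(n^{-1/4})=\widetilde O(n^{-1/28}). \tag{S.15}
$$
By (S.5), $\sqrt n\,D=\mathbb G_n\xi+\widetilde O(n^{-1/2})$, and $E|\mathbb G_n\xi|^2\le C$. Substituting in (8), we get
$$
\sup_t\big|\sqrt n\{\widehat G(t)-G(t)\}-\mathbb G_n\varphi_{n,t}\big|=o_P(1). \tag{S.16}
$$
Together with (S.13), this gives the asserted expansion at each $t$, and also convergence of the finite-dimensional distributions.

**Step 4: tightness and efficiency.** By (S.6), the class $\{\varphi_t\}$ is covered by $O(\eta^{-2})$ brackets of $L^2(Q)$ size $\eta$. It is therefore Donsker, and its limit process is continuous.

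The process $t\mapsto\mathbb G_n\mathcal L_n\varphi_t$ has continuous paths. For $y=\mathcal L_n(\varphi_t-\varphi_{t'})$, the bounds (S.12) and (S.6) give
$$
E(\mathbb G_ny)^4\le3\|y\|^4+\frac{Qy^4}{n}\le\Big(3+\frac C{n\lambda_n}\Big)\|\varphi_t-\varphi_{t'}\|^4\le C\{G(t)-G(t')\}^2 .
$$
Since $G$ is continuous, this process is tight in $C[0,\tau]$ by the Kolmogorov criterion (Billingsley, 1968, Theorem 12.3). Hence $\mathbb G_n\varphi_{n,\cdot}$ converges weakly to $\mathbb G^*$. By (S.16), so does $\sqrt n(\widehat G-G)$.

Consider a path with score $s$, at $\varepsilon=n^{-1/2}$. Le Cam's third lemma shifts the limit by the function $t\mapsto\langle\varphi_t^*,s\rangle$. By (S.8), this function is the uniform limit of $\sqrt n\{P_\varepsilon\psi_t-G(t)\}$. So $\widehat G$ is regular.

The scores form a linear space, and $\mathbb G^*$ has the covariance of the efficient influence functions. The final assertion is therefore the convolution theorem (van der Vaart and Wellner, 1996, Theorem 3.11.2). ∎

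## S3. Proof of Theorem 4

Given the data, $\mathbb U$ is a centered Gaussian process with covariance $\widehat\Upsilon(t',t)=K^{-1}\sum_kU_k(t')U_k(t)$. Expanding the product gives
$$
\widehat\Upsilon(t',t)=\widehat\Upsilon_0(t',t)-\widehat\beta(t')^\top\widehat C(t)-\widehat\beta(t)^\top\widehat C(t')+\widehat\beta(t')^\top\widehat\Sigma\,\widehat\beta(t),
$$
where
$$
\widehat\Upsilon_0(t',t)=\frac mK\sum_k\{\widetilde G^{(k)}(t')-\widetilde G(t')\}\{\widetilde G^{(k)}(t)-\widetilde G(t)\}.
$$
The argument for (S.14) shows that $\widehat\Upsilon_0(t',t)=Q(\varphi_{t'}\varphi_t)+\widetilde O(n^{-1/4})$ uniformly. We also have $|\Sigma\beta(t)|\le|Q(\xi\varphi_t)|\le C$. Combining these facts with (S.12), (S.14) and (S.15) gives
$$
\sup_{t',t}\big|\widehat\Upsilon(t',t)-Q(\varphi_{n,t'}\varphi_{n,t})\big|=\widetilde O(n^{-1/28}). \tag{S.17}
$$
By (S.13), $\widehat\Upsilon$ converges uniformly in probability to the covariance of $\mathbb G^*$. In particular, $\widehat\sigma^2$ is uniformly consistent.

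If $0<G(t)<1$, then $\langle\varphi_t^*,\mathcal S\psi_t\rangle=G(t)\{1-G(t)\}>0$. So $\sigma^2(t)>0$, and the pointwise interval is valid.

For the band, note that $I-\mathcal L_n$ is a contraction. By (S.6) and (S.17), with probability tending to one, the conditional variance of $\mathbb U(t)-\mathbb U(t')$ is at most $C|G(t)-G(t')|+n^{-1/30}$ for all $t$ and $t'$. In addition, $\mathbb U$ is a step function that jumps only at observed ages of diagnosis.

The covering numbers of $[0,\tau]$ in the intrinsic metric of $\mathbb U$ are therefore at most $C\eta^{-2}$ for $2n^{-1/60}\le\eta\le1$, and at most $n+1$ for all $\eta$. By Dudley's entropy bound (van der Vaart and Wellner, 1996, Corollary 2.2.8), the conditional expected oscillation of $\mathbb U$ over intrinsic distance $\eta$ is at most
$$
C\Big\{n^{-1/60}\sqrt{\log n}+\int_0^\eta\sqrt{\log(C/u^2)}\,du\Big\}.
$$
Thus $\mathbb U$ is conditionally asymptotically equicontinuous. Its conditional law converges in probability to the law of $\mathbb G^*$.

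If $G(\tau)>0$, then by continuity $0<G(t)<1$ for some $t$, so $\mathbb G^*$ is not identically zero. The supremum norm of a nonzero continuous centered Gaussian process on a compact interval has a continuous distribution function (Tsirelson, 1975). The coverage statement now follows from Theorem 3. ∎
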